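\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\oo}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{H\!H}
\newcommand{\hilb}{\mathsf P}
\newcommand{\BB}{\mathsf B}
\newcommand{\Eu}{\mathsf{Eu}}
\newcommand{\cyc}{_{\mathrm{cyc}}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
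\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Noncommutative del Pezzo surfaces at non-generic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Ginzburg quantized affine del Pezzo surfaces of types $E_6,E_7,E_8$
by means of Calabi-Yau algebras of dimension three. They described the Hochschild
cohomology, the center and the deformations of these algebras for parameters outside
an unspecified countable union of subvarieties.

We show that their description of Hochschild cohomology is valid for a homogeneous
Calabi-Yau potential if and only if the potential comes from a smooth elliptic curve
with a translation of infinite order. For a translation of any finite order, we give
closed formulas for the Hilbert series of all Hochschild cohomology groups. We then
allow arbitrary lower order terms in the potential, and find exactly the orders for
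which the center deforms and for which the family is versal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Noncommutative del Pezzo surfaces}
We work over $\C$. Let $(a_1,a_2,a_3)$ be one of the triples in the table below, and let
$d=a_1+a_2+a_3$. Put $\Pi(u)=\prod_i(1-u^{a_i})$ and
$$
\chi(u)=\frac{\prod_i(1-u^{d-a_i})}{\Pi(u)}=\sum_{k=0}^d\chi_ku^k,\qquad
\beta(u)=\frac{1-u^d}{\Pi(u)}=1+\frac{\delta u}{(1-u)^2}.
$$
These are the Hilbert series of the Jacobi ring and of the coordinate ring of a simple
elliptic singularity. Its Milnor number is $\mu=\chi(1)$.
$$
\begin{array}{c|c|c|c|c|l}
\text{type}&(a_1,a_2,a_3)&d&\delta&\mu&\chi_0,\ldots,\chi_d\\ \hline
E_6&(1,1,1)&3&3&8&1,3,3,1\\
E_7&(1,1,2)&4&2&9&1,2,3,2,1\\
E_8&(1,2,3)&6&1&10&1,1,2,2,2,1,1
\end{array}
$$

Let $F=\C\langle x_1,x_2,x_3\rangle$, with $\deg x_i=a_i$. A \emph{potential} is an element
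$\Phi\in F\cyc=F/[F,F]$, and $\A(\Phi)$ is the quotient of $F$ by the three cyclic derivatives
$\pa_i\Phi$. If $\A(\Phi)$ is Calabi-Yau of dimension $3$, one calls $\Phi$ a
\emph{CY-potential}. Suppose that the leading term of $\Phi$ is a CY-potential of degree $d$.
Etingof and Ginzburg \cite[Theorem 3.3.2]{EG} showed that $\A(\Phi)$ then has a nonscalar
central element $\Psi$ of degree $\le d$. The algebras $\B(\Phi,\Psi)=\A(\Phi)/(\Psi)$ are
their noncommutative del Pezzo surfaces.

The other main results of that paper concern the versality of these families, the center of
$\A(\Phi)$, and its Hochschild cohomology in the homogeneous case
\cite[Theorems 3.4.4, 3.4.5, 3.5.2]{EG}. They assume that the parameters are \emph{generic},
that is, lie outside a countable union of proper subvarieties. The subvarieties are not
identified. Our aim is to remove this assumption.

\subsection{Earlier work}
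The Hochschild homology of generic quadratic Sklyanin algebras was found by Van den Bergh
\cite{VB}, and that of generic cubic ones by Marconnet \cite{Ma}. These papers and \cite{EG}
compare the algebra with its Poisson limit over a field of Laurent series, which is the source
of the genericity assumption. On the Poisson side much more is now known, see \cite{HTWZ}.

Several related invariants are understood at non-generic parameters. The center of a quadratic
Sklyanin algebra was determined in \cite{AST,ST}. When the algebra is finite over its center,
its Azumaya locus and simple modules are described in \cite{WWY}, so in type $E_6$ the
geometric picture of \S\ref{slice} is known. Belmans \cite{Be} computed the Hochschild
cohomology of all noncommutative projective planes and quadrics, a finite dimensional invariant
of their categories of sheaves. Rains \cite{Ra} studied filtered deformations of twisted
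coordinate rings of elliptic curves, and proved that their centers deform when the translation
is torsion. To our knowledge, the Hochschild cohomology of $\A(\Phi)$ for a given translation
has not been computed, apart from special cases such as skew polynomial rings.

\subsection{Method}
We do not use a Poisson limit. The Euler characteristic of cyclic homology, a tool due to Igusa
\cite{Ig} and exploited in \cite{EE}, reduces the computation to $\HH^0$ and $\HH^1$. For a
translation of infinite order, we read these two groups off the elliptic curve. For a
translation of finite order, we identify $\HH^1$ with the derivations of the center, and then
control the singularities of the center by the McKay correspondence. Potentials that do not
come from a smooth elliptic curve are excluded by a specialization argument. We do not compute
their cohomology.

\section{Main results}

\subsection{Elliptic potentials}
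We write $\hilb(M)=\sum_k\dim M_k\cdot u^k$ for the Hilbert series of a graded space, and put
$M(j)_k=M_{j+k}$. From now on $\Phi_0$ is a homogeneous potential of degree $d$, and
$A=\A(\Phi_0)$. The twisted homogeneous coordinate ring of \cite{AV} is denoted by
$B(E,L,\sigma)$.

\begin{defn}
The potential $\Phi_0$ is \emph{elliptic of order} $n\in\{1,2,\ldots,\infty\}$ if $A$ has a
central non-zero-divisor $g$ of degree $d$ such that $B:=A/gA\cong B(E,L,\sigma)$. Here $E$ is
a smooth elliptic curve, $L$ is a line bundle of degree $\delta$, and $\sigma$ is a translation
of order $n$.
\end{defn}

An elliptic potential is a CY-potential, see \S\ref{complex}. Generic potentials are elliptic
\cite{ATV1,St1}, cf.\ \cite[\S3.5]{EG}. In type $E_6$, so is the potential of every Sklyanin
algebra whose point scheme is a smooth cubic.

\subsection{Noncommutative elliptic singularities}
Our first theorem gives the exact range of validity of \cite[Theorem 3.5.2(ii)]{EG}.

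\begin{thm}\label{one}
For a homogeneous CY-potential $\Phi_0$ of degree $d$, the following are equivalent.
\begin{enumerate}
\item[(a)] The potential $\Phi_0$ is elliptic of infinite order.
\item[(b)] There is a central element $g\in A_d$ such that each $\HH^k(A)$ is a free
$\C[g]$-module, and
$$
\hilb(\HH^0)=\hilb(\HH^1)=\frac1{1-u^d},\quad
\hilb(\HH^2)=\frac1{u^d}\Big[\frac{\chi(u)}{1-u^d}-1\Big],\quad
\hilb(\HH^3)=\frac{\chi(u)}{u^d(1-u^d)}.
$$
\item[(c)] The space $Z(A)_d$ is spanned by one element $g\ne0$, and
$\dim\HH_0(A/gA)<\infty$.
\end{enumerate}
In that case, the BV operator gives bijections $\HH^1(A)\to\HH^0(A)$ and
$\HH^3(A)/\HH^3(A)_{-d}\to\HH^2(A)$.
\end{thm}

The implication (b)$\Rightarrow$(c) is immediate, since
$\HH_0(A/gA)\cong\HH^3(A)/g\HH^3(A)$. We prove (a)$\Rightarrow$(b) and the last assertion in
\S\ref{pfone}, and (c)$\Rightarrow$(a) in \S\ref{degenerate}.

For $n<\infty$, put $m=\gcd(n,d)$ and define a polynomial $\rho$ as follows.
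\begin{equation}\label{rho}
\begin{array}{c|c|c|c|c}
m=1&m=d&(d,m)=(4,2)&(d,m)=(6,2)&(d,m)=(6,3)\\ \hline
\chi(u)&1+u&1+2u+u^2&1+u+2u^2+u^3+u^4&1+u+u^2+u^3
\end{array}
\end{equation}

\begin{thm}\label{two}
Let $\Phi_0$ be elliptic of order $n<\infty$. Then the restriction map
$\HH^1(A)\to\Der Z(A)$ is bijective. With $\beta_n=\beta(u^n)$ and $\rho_n=\rho(u^n)$, one has
$$
(1-u^d)\cdot\hilb\big(\HH^k(A)\big)=
\begin{cases}
\beta_n&\text{if }k=0,\\
2\beta_n-1+u^{-d}(\beta_n-\rho_n)&\text{if }k=1,\\
u^{-d}\big(\chi(u)+(2+u^d)\beta_n-2\rho_n-1\big)&\text{if }k=2,\\
u^{-d}\big(\chi(u)+\beta_n-\rho_n\big)&\text{if }k=3.
\end{cases}
$$
\end{thm}

Theorem \ref{two} is proved in \S\ref{finite}. On setting $u^n=0$, its formulas become those of
Theorem \ref{one}(b).

\subsection{Lower order terms}
Let $\Phi_0$ be elliptic, and let $\Phi=\Phi_0+\Phi'$ with an arbitrary $\Phi'\in F\cyc^{<d}$.
Then $\A=\A(\Phi)$ is a filtered algebra with $\gr\A=A$. We call $\Phi$ \emph{split} if
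$\A\cong A$ as filtered algebras.

Fix a graded subspace $W\subset F\cyc$ that maps isomorphically onto
$\bigoplus_{k=1}^d\HH_0(A)_k$. We study the family $\A(\Phi+f)$, $f\in W$. The family
$\Phi^{t,c}_{P,Q,R}$ of \cite{EG} corresponds, for generic $t$ and $c$, to one choice of $W$.

\begin{thm}\label{three}
Let $\Phi_0$ be elliptic of infinite order. Then $\dim W=\mu$, and the following holds for every
$\Phi'$.
\begin{enumerate}
\item[(i)] One has $Z(\A)=\C[\Psi]$, where $\Psi$ has symbol $g$. The groups
$\HH^0(\A),\ldots,\HH^3(\A)$ are free $\C[\Psi]$-modules. Their ranks are $1,1,\mu,\mu$ if
$\Phi$ is split, and $1,0,\mu-1,\mu$ otherwise.
\item[(ii)] Let $\Psi$ be any central element with symbol $g$, and let $\B=\B(\Phi,\Psi)$. Then
$Z(\B)=\C$, $\dim\HH_0(\B)=\mu$, and
$$
\big(\dim\HH^1(\B),\,\dim\HH^2(\B)\big)=
\begin{cases}
(1,\mu+1)&\text{if }(\A,\Psi)\cong(A,g),\\
(0,\mu)&\text{otherwise}.
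\end{cases}
$$
\item[(iii)] The element $\Psi$ extends to a central element $\Psi_f$ of the formal family
$\A(\Phi+f)$. The formal family $\B(\Phi+f,\Psi_f-\nu)$, where $(f,\nu)\in W\oplus\C$, has a
surjective Kodaira-Spencer map. Thus it is a versal deformation of $\B$, and it is semiuniversal
exactly when $(\A,\Psi)\cong(A,g)$.
\end{enumerate}
\end{thm}

Part (iii) fails for every finite $n$, because $\HH^2(B)$ is then infinite dimensional
(Remark \ref{infdim}). In contrast, the results of \cite{EG} on filtered deformations and on
lifting the center hold at all but finitely many orders. Let $\HH^2_{\le0}(\A)$ be the space of
first order deformations of $\A$ as a filtered algebra, see \S\ref{complex}. Call $n$
\emph{exceptional} if $n\mid d$ and $n\le4$.

\begin{thm}\label{four}
Let $\Phi_0$ be elliptic of order $n\le\infty$.
\begin{enumerate}
\item[(i)] If $n$ is not exceptional, then $\dim W=\mu$ and the Kodaira-Spencer map
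$W\to\HH^2_{\le0}(\A)$ is surjective for every $\Phi'$. Its kernel is zero if $\Phi$ is split,
and is a line otherwise. If $n$ is exceptional, then variations of the potential do not span
$\HH^2_{\le0}(A)$.
\item[(ii)] One has $\gr Z(\A)=Z(A)$ for every $\Phi'$ if and only if $n\ge d$.
\end{enumerate}
\end{thm}

Theorems \ref{three} and \ref{four} are proved in \S\ref{filtered}.

\begin{rem}
In \cite[\S2.1]{EG}, a semiuniversal family is required to have a bijective Kodaira-Spencer map
at every point. Theorems \ref{three} and \ref{four} show that, in
\cite[Theorem 3.4.4]{EG}, bijectivity holds only at the graded members of the families. At the
other members the map is surjective, and its kernel is the direction in which the generators
are rescaled.
\end{rem}

\section{Hochschild and cyclic homology}
In \S\S3--6, the potential $\Phi_0$ is elliptic.

\subsection{The standard resolution}\label{complex}
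The ring $B$ is a noetherian domain with Hilbert series $\beta$ \cite{AV}. Hence $A$ is a
noetherian domain with Hilbert series $1/\Pi$. The potential gives a self-dual complex of
bimodules \cite{Gi}
\begin{equation}\label{res}
0\to (A\otimes A)(-d)\to\bigoplus_i(A\otimes A)(a_i-d)\to\bigoplus_i(A\otimes A)(-a_i)
\to A\otimes A\to A\to0 .
\end{equation}
Apply $-\otimes_A\C$. The resulting complex is exact at the three rightmost terms, by the
presentation of $A$, and at the leftmost term, since $A$ is a domain. It is exact at the
remaining term by comparison of Hilbert series. So \eqref{res} is exact, and $\Phi_0$ is a
CY-potential.

By \cite{BT}, \cite[Proposition 7.3.1]{EG}, one has $\gr\A=A$, and the analogue of \eqref{res}
for $\Phi$ is a filtered resolution of $\A$. Likewise, deformations of $\Phi$ in
$F\cyc^{\le d}$ over a local Artinian ring give flat filtered deformations of $\A$. Thus
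$\HH^\bullet(\A,M)$ is computed by a complex
$$
\K^\bullet(M):\qquad M\to\bigoplus_iM(a_i)\to\bigoplus_iM(d-a_i)\to M(d),
$$
whose last map is $(m_i)\mapsto\sum_i[x_i,m_i]$. Self-duality gives isomorphisms
$\HH^k(\A)\cong\HH_{3-k}(\A)(d)$, linear over the center.

For $f\in F\cyc$, the triple $\KS(f)=(\pa_if)\in\K^2(\A)$ is a cocycle. Up to sign, it
represents the deformation $\Phi+\eps f$, and it corresponds to $\BB(f)\in\HH_1(\A)$, where
$\BB$ is the Connes differential \cite[\S2.1]{EG}. We define $\HH^2_{\le0}(\A)$ as the second
cohomology of the subcomplex of $\K^\bullet(\A)$ of filtration degree $\le0$. The filtration on
$\K^\bullet(\A)$ is exhaustive and bounded below, so it gives a convergent spectral sequence
\begin{equation}\label{ss}
E_1=\HH^\bullet(A)\ \Longrightarrow\ \HH^\bullet(\A).
\end{equation}

\subsection{An Euler characteristic}
Put $h_k=\hilb(\HH_k(A))=u^d\,\hilb(\HH^{3-k}(A))$.

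\begin{lem}\label{euler}
The map $\BB:\HH_0(A)_{>0}\to\HH_1(A)$ is injective, and $\BB:\HH_2(A)\to\HH_3(A)$ is
surjective. The cokernel of the first map and the kernel of the second both have Hilbert series
$h_2-h_3$. Moreover,
$$
h_0=\frac{\chi(u)+u^d}{1-u^d}+h_2-2h_3,\qquad h_1=h_0-1+h_2-h_3 .
$$
\end{lem}

\begin{proof}
Let $c_k$ be the Hilbert series of the reduced cyclic homology of $A$ in homological degree
$k$. Since $A$ is connected graded, the Connes sequence breaks into short exact sequences
\cite[\S4.1]{Lo}. Therefore $h_0=1+c_0$, $h_1=c_0+c_1$, $h_2=c_1+c_2$ and $h_3=c_2$. This gives
everything except the formula for $h_0$.

The sum $c_0-c_1+c_2=h_1-2h_2+3h_3$ is the Euler characteristic of the reduced cyclic complex.
It thus depends only on $\hilb(A)$, and we may compute it for the polynomial ring. There
$\HH_k=\Omega^k$, and the result is $\sum_iu^{a_i}/(1-u^{a_i})$. It remains to note that
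$1+\sum_iu^{a_i}/(1-u^{a_i})=(\chi(u)+u^d)/(1-u^d)$ for each of the three triples.
\end{proof}

\subsection{Change of rings}
Let $\Psi\in\A$ be a nonzero central element and $\B=\A/(\Psi)$. Then
$\mathrm{Tor}^\A_1(\B,\B)\cong\B$, and the change of rings spectral sequence gives an exact
sequence
\begin{equation}\label{five}
0\to\HH^1(\B)\to\HH^1(\A,\B)\xrightarrow{\ \pa\mapsto\pa(\Psi)\ }Z(\B)
\xrightarrow{\ \kappa\ }\HH^2(\B)\to\HH^2(\A,\B).
\end{equation}
Up to sign, $\kappa(1)$ is the class of the deformation $\Psi-\eps$. For $(\A,\Psi)=(A,g)$, the
map $\kappa$ lowers degrees by $d$.

\section{Translations of infinite order}

\subsection{The twisted coordinate ring}\label{thcr}
Let $K=\C(E)$ and $Q=K[\tau^{\pm1};\sigma]$, so that $\tau f=f^\sigma\tau$. Write $L=\oo(D)$, and
define divisors $D_k$, $k\in\Z$, by $D_1=D$ and $D_{k+l}=D_k+D_l^{\sigma^k}$. Then
$B=\bigoplus_kH^0(D_k)\tau^k$, and $Q$ is its graded ring of fractions. Consider the bimodule of
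principal parts
$$
I=\bigoplus_{k\in\Z}\ \bigoplus_{P\in E}\big(K/\oo(D_k)_P\big)\tau^k .
$$
The sum of residues against a nonzero regular $1$-form is a map $\Res:I_0\to\C$. Since $\sigma$
preserves the form, $\Res(b\iota)=\Res(\iota b)$ for $b\in B_k$ and $\iota\in I_{-k}$. So
$\iota\mapsto\Res(\iota\,\cdot\,)$ is a bimodule map from $I$ to the graded dual $B^*$. By Serre
duality, we get an exact sequence of graded $B$-bimodules
\begin{equation}\label{cousin}
0\to B\to Q\to I\to B^*\to0 .
\end{equation}

\begin{lem}\label{Blem}
Let $n=\infty$. Then $Z(B)=\C$ and $\HH^1(B)=\C\,\Eu$, where $\Eu$ is the Euler derivation. For
$w\ne0$, the dual of $\HH_0(B)_w$ embeds in $\HH^2(B)_{-w}$.
\end{lem}

\begin{proof}
Fix $w\ne0$, so that $\sigma^w$ has no fixed point. No nonzero element of $Q_w$ commutes with
$K$, whence $Z(B)=\C$.

We claim that $\HH^1(B,Q)_w=0$. A derivation $\pa:B\to Q$ of degree $w$ extends to $Q$. For
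$f\in K$, write $\pa f=\theta(f)\tau^w$. The equation $\pa(ff')=\pa(f'f)$ reads
$$\theta(f)\big(f'^{\,\sigma^w}-f'\big)=\theta(f')\big(f^{\sigma^w}-f\big).$$
Hence $\theta(f)=q\cdot(f^{\sigma^w}-f)$ for some $q\in K$. After subtracting $\ad(q\tau^w)$, we
may assume that $\pa K=0$. Write $\pa\tau=p\tau^{w+1}$. Applying $\pa$ to $\tau f=f^\sigma\tau$
gives $pf^{\sigma^{w+1}}=pf^\sigma$ for all $f$, so $p=0$.

Next, $\HH^0(B,I)_w=0$. Indeed, let $\iota\in I_w$ be nonzero at a point $P$. For $k\gg0$ there is
a section $s$ of $\oo(D_k)$ such that $s^{\sigma^w}$ does not vanish at $P$, while $s$ vanishes
at $P$ to an order exceeding all pole orders of $\iota$. This is possible because the two
conditions are imposed at different points. Then $\iota\cdot s\tau^k$ is nonzero at $P$, and
$s\tau^k\cdot\iota$ is zero at $P$.

By \eqref{cousin}, these two vanishing statements give $\HH^1(B)_w=0$ and injections
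$$\HH^0(B,B^*)_w\hookrightarrow\HH^1(B,Q/B)_w\hookrightarrow\HH^2(B)_w .$$
The first space is dual to $\HH_0(B)_{-w}$.

Finally, let $\pa$ be a derivation of $B$ of degree $0$. Its extension to $Q$ restricts to a
rational vector field $\xi$ on $E$, and $\pa\tau^k=f_k\tau^k$ with $f_k\in K$. The operator
$\xi+f_k$ preserves $H^0(D_k)$. For $k\gg0$ the divisor $D_k$ is very ample, so $\xi$ is regular
and $\xi+f_k$ is a regular differential operator on $\oo(D_k)$. A line bundle of positive degree
has no regular connection, so $\xi=0$. Thus $f_k$ is constant for $k\gg0$. Since
$f_{k+1}=f_1+f_k^\sigma$, the function $f_1$ is constant, and $\pa=f_1\Eu$.
\end{proof}

\subsection{Proof of Theorem \ref{one}, (a)$\Rightarrow$(b)}\label{pfone}
A homogeneous derivation $A\to B$ sends $g$ into $Z(B)=\C$. If this value is nonzero, the
derivation has degree $-d$ and so kills the generators, which is absurd. By \eqref{five} and
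Lemma \ref{Blem}, we get $\HH^0(A,B)=\C$ and $\HH^1(A,B)=\C\,\Eu$. In particular,
$\HH^k(A)\to\HH^k(A,B)$ is surjective for $k=0,1$.

Consider the long exact sequence for $0\to A(-d)\to A\to B\to0$. It shows that $g$ acts
injectively on $\HH^k(A)$ for $k\le2$. These graded modules are bounded below, so they are free
over $\C[g]$. It also shows that
\begin{equation}\label{h01}
Z(A)=\C[g],\qquad\HH^1(A)=\C[g]\,\Eu .
\end{equation}
Thus $h_2=h_3=u^d/(1-u^d)$. Lemma \ref{euler} now gives the Hilbert series in (b). It also shows
that $\BB:\HH_0(A)_{>0}\to\HH_1(A)$ and $\BB:\HH_2(A)\to\HH_3(A)$ are bijective, which is the
assertion about the BV operator.

It remains to prove that $g$ acts injectively on $\HH_0(A)$. The contraction
$i_\Eu:\HH_1(A)\to\HH_0(A)_{>0}$ is $\C[g]$-linear, and $i_\Eu\circ\BB$ is multiplication by the
degree. Hence $i_\Eu$ is an isomorphism, and $\HH_0(A)_{>0}$ is free. So it suffices to show
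that $g\notin[A,A]$.

Since $\K^2(B)_{-d}=0$, the sequence \eqref{five} gives $\dim\HH^2(B)_{-d}\le1$. By
Lemma \ref{Blem}, $\dim\HH_0(B)_d\le1$. But $\HH_0(B)_d$ is the quotient of $\HH_0(A)_d$ by the
class of $g$, and $\dim\HH_0(A)_d=\chi_0+\chi_d=2$. So the class of $g$ is nonzero. \qed

\section{Translations of finite order}\label{finite}
In this section $n<\infty$, $m=\gcd(n,d)$, $e=d/m$ and $Z=Z(A)$.

\subsection{The center}\label{center}
We use the following standard fact. Let $C$ be a domain that is finite and reflexive over a
normal center, and is Azumaya in codimension one. The reduced trace gives a decomposition
$C=Z(C)\oplus C^0$. The map $\ad:C^0\to\Der_{Z(C)}C$ is a map of reflexive modules that is
bijective in codimension one, hence is bijective. In particular, $\HH^1(C)$ embeds in
$\Der Z(C)$.

The next lemma isolates an argument of Rains \cite[\S2]{Ra}, which rests on an idea of Hayashi
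\cite{Ha}.

\begin{lem}\label{lift}
Let $\mathfrak C$ be a filtered algebra such that $C=\gr\mathfrak C$ is connected and finitely
generated. Assume that $\HH^1(C)\to\Der Z(C)$ is injective, and that $Z(C)$ has no nonzero skew
biderivation of negative degree. Then $\gr Z(\mathfrak C)=Z(C)$.
\end{lem}

\begin{proof}
We show by induction on $j\ge1$ that every $z\in Z(C)_k$ has a lift $\tilde z$ such that
$\ad\tilde z$ has filtration degree $\le k-j$. The case $j=1$ is clear. Given such lifts, let
$\pa_z$ be the derivation of $C$ of degree $k-j$ induced by $\ad\tilde z$. Then
$(z,z')\mapsto\pa_z(z')$ is a skew biderivation of $Z(C)$ of degree $-j$, so it vanishes. Hence
$\pa_z=\ad y$ for some $y\in C_{k-j}$, and we subtract a lift of $y$ from $\tilde z$. For $j$
large, $\ad\tilde z$ kills the generators of $\mathfrak C$.
\end{proof}

Let $\pi:E\to E'=E/\langle\sigma\rangle$ be the quotient map. The description of $B$ in
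\S\ref{thcr} shows that $R:=Z(B)=\bigoplus_kH^0(E',k\pi_*D)\tau^{nk}$. Therefore
$$R=\C[z_1,z_2,z_3]/(\phi),\qquad\deg z_i=na_i,\quad\deg\phi=nd,$$
where $\phi$ has an isolated singularity. As an $R$-module, $B$ is the module of twisted sections
of a vector bundle on $E'$, so it is maximal Cohen-Macaulay. Since $\sigma$ acts freely, $B$ is
Azumaya away from the vertex of $\Spec R$.

Let $J$ be the Jacobi ring of $\phi$, and put $s=u^n$. The exact sequence
$0\to\Der R\to\bigoplus_iR(na_i)\to R(nd)\to J(nd)\to0$ gives
\begin{equation}\label{derR}
\hilb(\Der R)=\beta(s)\Big(\sum_is^{-a_i}-s^{-d}\Big)+s^{-d}\chi(s)=2\beta(s)-1 .
\end{equation}
The second equality is checked by multiplying by $\Pi(s)$. The Jacobian bracket on $R$ has degree
$0$ and vanishes only at the vertex. By normality, every skew biderivation of $R$ is a multiple
of it. So none has negative degree.

We may thus apply Lemma \ref{lift} to the filtered algebra $\Lambda=A/(g-1)$, for which
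$\gr\Lambda=B$. This algebra is $\Z/d$-graded, and $A_k$ maps bijectively onto its elements of
filtration degree $\le k$ and class $k$ modulo $d$. We conclude that $Z/gZ=R$. Lifting the $z_i$
to $Z$, we obtain
$$Z=\C[z_1,z_2,z_3,g]/(G),\qquad \deg G=nd,\quad G\equiv\phi\bmod g .$$
Also, $A$ is a finite maximal Cohen-Macaulay $Z$-module.

At a point of $\{g=0\}$ other than the vertex, $Z$ is regular, so $A$ is locally free, and its
fiber is a matrix algebra. Hence the locus where $Z$ is singular or $A$ is not Azumaya is a
closed cone that meets $\{g=0\}$ only at the vertex. It has dimension $\le1$. Thus $Z$ is normal,
and the fact recalled above applies to $A$.

\subsection{The slice $g=1$}\label{slice}
Let $X\subset\C^3$ be the surface $G(z,1)=0$. There is an isomorphism
\begin{equation}\label{etale}
A[g^{-1}][t]/(t^d-g)\cong\Lambda[t^{\pm1}],\qquad a\mapsto at^k\ \text{ for }a\in A_k .
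\end{equation}
The left side is obtained from $A$ by an \'etale extension of the center, so it has global
dimension $\le3$. Hence $\Lambda$ has global dimension $\le2$. It is a domain with center
$\C[X]$, is maximal Cohen-Macaulay, and is Azumaya outside a finite set. The following
description of such orders is classical, cf.\ \cite{Au,RV}.

\begin{lem}\label{local}
For $p\in X$, one has $\widehat\oo_{X,p}=S^\Gamma$, where $S=\C[[v_1,v_2]]$ and
$\Gamma\subset SL_2$ is finite. Furthermore,
$\widehat\Lambda_p\cong\End_{S^\Gamma}\big((S\otimes U)^\Gamma\big)$ for a representation $U$ of
$\Gamma$ that contains all irreducible representations. So $\widehat\Lambda_p$ is Morita
equivalent to $S\rtimes\Gamma$.
\end{lem}

\begin{proof}
By \cite[Lemma 2.4 and Theorem 1.1]{SV}, a prime affine algebra that is Cohen-Macaulay over its
center, and whose global dimension equals its Gelfand-Kirillov dimension, has a center with
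rational singularities. A rational hypersurface singularity of dimension two is Kleinian, which
gives the first claim.

The punctured spectrum of $S$ has trivial Picard and Brauer groups, and
$H^2(\Gamma,\C^\times)=0$. So the punctured spectrum of $S^\Gamma$ has trivial Brauer group. By
reflexivity, $\widehat\Lambda_p=\End(N)$ for a reflexive $S^\Gamma$-module $N$. For any reflexive
module $N'$, the $\widehat\Lambda_p$-module $\Hom(N,N')$ has depth $2$, hence is projective.
Therefore $N'$ is a summand of a power of $N$. The reflexive $S^\Gamma$-modules are those of the
form $(S\otimes U)^\Gamma$, and $\End_{S^\Gamma}(S)=S\rtimes\Gamma$ \cite{Au}.
\end{proof}

We record three consequences.
\begin{enumerate}
\item[(L1)] Every derivation of $\C[X]$ lifts to $\Lambda$. This can be checked after completion.
There a derivation of $S^\Gamma$ extends to a $\Gamma$-invariant derivation of $S$, which acts on
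$(S\otimes U)^\Gamma$.
\item[(L2)] The traces on $\Lambda$ that vanish on $\C[X]$ are spanned by the differences of
normalized characters of simple modules lying over the same singular point. Indeed, the torsion
of $\HH_0(S\rtimes\Gamma)$ has one basis vector for each nontrivial conjugacy class, and
characters are linearly independent.
\item[(L3)] The Euler form on the simple modules over $p$ is an affine Cartan form. Its radical is
spanned by a vector with positive coordinates.
\end{enumerate}

The group $\Z_d\subset\C^\times$ of $d$th roots of unity acts on $\Lambda$. It acts on $X$
through the quotient $\Z_e$, whose action on $\C^3$ has weights $(a_1,a_2,a_3)$.

\begin{lem}\label{transitive}
The simple $\Lambda$-modules that lie over one $\Z_d$-orbit in $X$ form a single $\Z_d$-orbit.
\end{lem}

\begin{proof}
Let $V$ be a simple module over $p$. Make $V[t]$ a graded $A$-module by letting $a\in A_k$ act as
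$at^k$. It has a finite graded free resolution. The alternating sum of the ranks is zero, because
$V[t]$ has Gelfand-Kirillov dimension $1$. Reduce this resolution modulo $g-1$. We get a finite
free resolution over $\Lambda$, again of alternating rank zero, of the sum
$\bigoplus_{\zeta\in\Z_d}V^\zeta$ of the twists of $V$.

Hence this sum has zero Euler pairing with every finite dimensional module. Its part supported
at $p$ is therefore a nonzero element of the radical in (L3). So it involves every simple module
over $p$.
\end{proof}

\subsection{Derivations}\label{derivations}
Derivations of the center lift locally to an Azumaya algebra. Together with (L1) and
\eqref{etale}, this shows that the left exact sequence
$$0\to A^0\to\Der A\to\Der Z$$
is also exact on the right away from the vertex. The module $A^0$ has depth $3$, and $\Der A$,
being the kernel of a map between maximal Cohen-Macaulay modules, has depth $\ge2$. So
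$\HH^1(A)=\Der A/A^0$ has depth $\ge2$. It is a submodule of finite colength in the torsion-free
module $\Der Z$. Therefore
\begin{equation}\label{HH1}
\HH^1(A)=\Der Z .
\end{equation}

Write $G_i$ and $G_g$ for the partial derivatives of $G$, and put
$$M=\C[z_1,z_2,z_3,g]/(G_1,G_2,G_3),\qquad M'=M/\mathrm{Ann}(G_g),\qquad J'=M'/gM' .$$
The sequence $g,G_1,G_2,G_3$ is regular, so $M$ is free over $\C[g]$ and $M/gM=J$. The module
$M'\cong G_gM$ is free as well. The ring $J'$ is a graded quotient of $J$. Put $r_k=\dim J'_{nk}$
and $r(s)=\sum_kr_ks^k$. Then
$$\hilb(M/G_gM)=\frac{\chi(s)-s^du^{-d}r(s)}{1-u^d},\qquad s=u^n .$$
By the Euler identity, there is an exact sequence
$$0\to\Der Z\to Z(d)\oplus\bigoplus_iZ(na_i)\to Z(nd)\to(M/G_gM)(nd)\to0 .$$
We have $\hilb(Z)=\beta(s)/(1-u^d)$. Using \eqref{derR}, we find
$$(1-u^d)\,\hilb(\Der Z)=2\beta(s)-1+u^{-d}\big(\beta(s)-r(s)\big).$$
By \eqref{HH1} and Lemma \ref{euler}, all four formulas of Theorem \ref{two} hold with $r$ in
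place of $\rho$. It remains to prove that $r=\rho$.

\subsection{End of the proof of Theorem \ref{two}}
The reduced trace gives a decomposition $\HH_0(A)=Z\oplus T$, and by \S\ref{derivations}
$$\hilb(T)=\frac{\chi(u)-r(u^n)}{1-u^d}.$$
The $Z$-module $T$ vanishes on the Azumaya locus. So $T/gT$ is finite dimensional, and $T$ is
finitely generated over $\C[g]$. Let $\epsilon_j$ be the dimension of the component of
$T/(g-1)T$ of class $j$ modulo $d$. Then, with congruences taken modulo $d$,
\begin{equation}\label{eps1}
\epsilon_j=\sum_{k\equiv j}\chi_k-\sum_{nk\equiv j}r_k .
\end{equation}

We compute $\epsilon_j$ in a second way. For an orbit $O$ of singular points of $X$, let $p_O$ be
its cardinality, and let $q_O$ be the number of simple modules over $O$. By
Lemma \ref{transitive}, we have $p_O\mid q_O\mid d$. Also $p_O\mid e$ and $p_O<q_O$. The dual of
$T/(g-1)T$ is the space of traces described in (L2). As a representation of $\Z_d$, it is thus
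the permutation representation on simple modules over singular points, minus the one on singular
points. Hence
\begin{equation}\label{eps2}
\epsilon_j=\#\{O:\ d\mid jq_O,\ \ d\nmid jp_O\}.
\end{equation}
In particular $\epsilon_0=0$. By \eqref{eps1}, this means that
\begin{equation}\label{eps0}
r_0+r_e+r_{2e}+\ldots+r_d=2 .
\end{equation}
So $J'\ne0$ and $r_0=1$. If $0<j<d$ and $m\nmid j$, then \eqref{eps1} gives $\epsilon_j=\chi_j$,
and the condition $d\nmid jp_O$ in \eqref{eps2} is automatic.

We now divide all degrees in $J$ by $n$. In types $E_7$ and $E_8$ we may assume that
$\phi=z_3^2+\psi(z_1,z_2)$. Then $J=\C[z_1,z_2]/(\psi_1,\psi_2)$, where the partial derivatives
$\psi_1,\psi_2$ have no common zero except the origin. In type $E_8$ we take
$\psi=z_2^3+\alpha z_1^4z_2+\alpha'z_1^6$.

For $1<m<d$, the fixed locus of $\Z_e$ in $\C^3$ is a coordinate axis. On this axis, $G(z,1)$ is
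a polynomial of degree $2$ or $3$, so it has at most one multiple root. Hence
\begin{equation}\label{fixed}
\text{if $1<m<d$, then at most one orbit has $p_O=1$.}
\end{equation}

\medskip\noindent\emph{Case $m=1$.}
By \eqref{eps0}, $r_d=1$. The socle $J_d$ lies in every nonzero ideal of $J$. So $J'=J$ and
$r=\chi$.

\medskip\noindent\emph{Case $(d,m)=(4,2)$.}
The ring $J'$ is generated in degree $1$, so \eqref{eps0} gives $r_2=1$ and $r_4=0$. By
\eqref{eps2} and \eqref{fixed}, $\epsilon_2\le1$. Hence $r_1+r_3=3-\epsilon_2\ge2$.

Suppose that $r_3\ne0$. Then the pencil of quadrics that vanish in $J'$ does not generate all
cubics, so it has a nontrivial common zero. The cubics that vanish in $J'$ are then exactly those
vanishing at this zero. They include $\psi_1$ and $\psi_2$, a contradiction. Thus $r_3=0$ and
$r_1=2$.

\medskip\noindent\emph{Case $(d,m)=(6,2)$.}
Since $\epsilon_1=1$ and $\epsilon_3=2$, some orbit has $q_O=2$, and hence $p_O=1$. By
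\eqref{fixed}, all other orbits have $p_O=3$. So $\epsilon_2=\epsilon_4=0$, and
$$r_0+r_3+r_6=r_1+r_4=r_2+r_5=2 .$$
Thus $J'\ne J$, which gives $r_6=0$ and $r_3=1$. Then $z_1\ne0$ in $J'$, so $r_1=r_4=1$.

Suppose that $r_2<2$. Then $r_5=1$, and in $J'$ one has either $z_1^2=0$ or $z_2=\lambda z_1^2$.
In the first case $\psi_2=0$ gives $z_2^2=0$, so $r_4=0$. In the second case $z_1^5\ne0$, so
$\psi_1$ and $\psi_2$ both vanish at $(1,\lambda)$. Neither is possible. Hence $r_2=2$ and
$r_5=0$.

\medskip\noindent\emph{Case $(d,m)=(6,3)$.}
Since $\epsilon_1=1$ and $\epsilon_2=2$, some orbit has $q_O=3$, and hence $p_O=1$. All other
orbits have $p_O=2$. So $\epsilon_3=0$, and
$$r_0+r_2+r_4+r_6=r_1+r_3+r_5=2 .$$
If $r_2=0$, then $J'$ vanishes in all degrees $\ge2$. So $r_2=1$ and $r_4=r_6=0$. If $r_1=0$, then
$J'$ vanishes in odd degrees. So $r_1=1$. Finally, $J'_5=z_1J'_4+z_2J'_3=z_2J'_3$, which forces
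$r_3=1$ and $r_5=0$.

\medskip\noindent\emph{Case $m=d$.}
By \eqref{eps0}, $\dim J'=2$. In types $E_6$ and $E_7$, the ring $J$ is generated in degree $1$,
so $r=1+s$. In type $E_8$ we must exclude $r_1=0$.

Here all $p_O$ equal $1$, and the values $\epsilon_1=1$, $\epsilon_2=\epsilon_3=2$ show that $X$
has three singular points, with $q_O=6,3,2$. Each plane $z_1=\mathrm{const}$ meets $X$ in a
Weierstrass cubic, which has at most one singular point. So $z_1$ takes distinct values at the
three points.

Put $N=n/6$ and $v=z_1/g^N$. If $r_1=0$, then $(z_1-\lambda g^N)G_g\in(G_1,G_2,G_3)$ for some
$\lambda\in\C$. Hence $Z$ has a homogeneous derivation $\pa$ with $\pa g=z_1-\lambda g^N$. For
degree reasons, $\pa z_1$ is a linear combination of $g^{N-1}z_1$ and $g^{2N-1}$. Thus
$\pa v=g^{N-1}q(v)$, where $q$ is a polynomial with leading term $-Nv^2$.

A derivation is tangent to each component of the singular locus. These components are three
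curves, on which $v$ is constant and takes distinct values. So $q$ has three roots, a
contradiction.

\medskip
In every case $r$ agrees with \eqref{rho}. Theorem \ref{two} is proved. \qed

\section{Filtered deformations}\label{filtered}

\subsection{Proof of Theorem \ref{four}(i)}\label{pffour}
By Theorem \ref{two}, the series $h_2-h_3$ agrees with $\beta_n-\rho_n$ in degrees $\le d$. For
$n=\infty$ it is zero. The lowest degree $k_0$ that occurs in $\beta-\rho$ is as follows.
$$
\begin{array}{c|c|c|c|c}
(d,m)&m=1&(3,3),\ (4,4)&(4,2),\ (6,3),\ (6,6)&(6,2)\\ \hline
k_0&d-a_3&1&2&3
\end{array}
$$
One reads off that $nk_0\le d$ if and only if $n$ is exceptional. For such $n$,
Lemma \ref{euler} shows that $\BB:\HH_0(A)\to\HH_1(A)$ has a nonzero cokernel in some degree
$\le d$. This is the last claim of (i).

Let $n$ be non-exceptional. Then $h_2=h_3$ in degrees $\le d$. Hence
$\HH^1(A)_{\le0}=\C\,\Eu$, the map $\KS:W\to\HH^2(A)_{\le0}$ is bijective, and $\dim W=\mu$.

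Consider the analogue of \eqref{ss} for the subcomplex of filtration degree $\le0$. Every class
in $\HH^2(A)_{\le0}$ is the symbol of a cocycle $\KS(f)$, $f\in W$. So $W\to\HH^2_{\le0}(\A)$ is
surjective. Its kernel is zero if $\Eu$ survives in the spectral sequence, and is a line
otherwise.

Now $\Eu$ survives if and only if it lifts to a derivation of $\A$ that preserves the filtration.
Such a derivation is diagonalizable, and its eigenspaces form an algebra grading that splits the
filtration. Thus $\Eu$ survives if and only if $\Phi$ is split. \qed

\subsection{Proof of Theorem \ref{three}}
(i) By \eqref{h01}, a derivation of $A$ that kills $g$ is inner. Let $\Psi\in\A$ be a lift of $g$.
If $\ad\Psi\ne0$, its symbol is a derivation of $A$ of degree $<d$. It kills $g$, because
$[\Psi,\Psi]=0$, so it is inner. We may therefore lower the filtration degree of $\ad\Psi$ by
changing $\Psi$ in degrees $<d$. After finitely many steps $\Psi$ is central. Since
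$Z(A)=\C[g]$, we get $Z(\A)=\C[\Psi]$.

The differentials in \eqref{ss} are thus $\C[g]$-linear and vanish on $\HH^0(A)$. They vanish on
$\HH^2(A)$ too, since each class there has the form $\KS(f)$ by \S\ref{pfone}. If $\Phi$ is split,
then the spectral sequence degenerates.

Otherwise, by \S\ref{pffour}, the first nonzero differential sends $\Eu$ to a class
$\eta\in\HH^2(A)$ of negative degree. As $\HH^2(A)$ lies in degrees $>-d$, the class $\eta$ is not
divisible by $g$. So it is part of a basis of this free module. On the next page, the groups are
free of ranks $1,0,\mu-1,\mu$, and there are no further differentials. This proves (i).

Note also that $\HH^2(A)$ is generated over $\C[g]$ in degrees $\le0$. Hence $\KS(W)$ generates
$\HH^2(\A)$ over $\C[\Psi]$.

(iii) We construct $\Psi_f$ by induction over local Artinian bases. In a small extension with
kernel $\C\eps$, any lift $\tilde\Psi$ of filtration degree $\le d$ satisfies
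$\ad\tilde\Psi=\eps\pa$. Here $\pa$ is a derivation of $\A$ that kills $\Psi$. By (i) and
\eqref{h01}, $\pa=\ad y$. After subtracting a polynomial in $\Psi$, we may assume that $y$ has
degree $\le d$. Then $\tilde\Psi-\eps y$ is central. The family $\B(\Phi+f,\Psi_f-\nu)$ is flat,
since $\Psi$ is not a zero divisor.

By freeness, $\HH^k(\A,\B)=\HH^k(\A)/\Psi\HH^k(\A)$ for all $k$. In particular $Z(\B)=\C$, and
$\KS(W)$ spans $\HH^2(\A,\B)$. For $f\in W$, the Kodaira-Spencer classes of the deformations of
$\A$ and of $\B$ have the same image in $\HH^2(\A,\B)$. So the last map in \eqref{five} is
surjective, already on the classes coming from $W$. Its kernel is spanned by $\kappa(1)$, the
class of the direction $\nu$. Hence $W\oplus\C\to\HH^2(\B)$ is surjective. The last claim of
(iii) follows from (ii).

(ii) The space $\HH_0(\B)=\HH_0(\A)/\Psi\HH_0(\A)$ has dimension $\mu$. We use \eqref{five}, now
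known to be exact on the right. If $\Phi$ is not split, then $\HH^1(\A,\B)=0$ and
$\dim\HH^2(\A,\B)=\mu-1$. This gives the dimensions $(0,\mu)$.

If $\Phi$ is split, we may assume that $\A=A$ and $\Psi=g-\lambda$. Then
$\dim\HH^2(\A,\B)=\mu$, and $\HH^1(\A,\B)=\C\,\Eu$, where $\Eu(\Psi)=d\lambda$ in $\B$. This gives
$(0,\mu)$ for $\lambda\ne0$, and $(1,\mu+1)$ for $\lambda=0$. \qed

\subsection{Proof of Theorem \ref{four}(ii)}
The case $n=\infty$ is contained in Theorem \ref{three}. Let $d\le n<\infty$. By
Lemma \ref{lift} and \eqref{HH1}, it suffices to show that $Z$ has no nonzero skew biderivation
$\{-,-\}$ of negative degree. Suppose that it has one. Dividing by a power of $g$, we may assume
that it is nonzero modulo $g$.

The derivation $\{g,-\}$ kills $g$ and has degree $<d\le n$. Assume that it is nonzero, and
divide it by the largest possible power of $g$. The result $\pa$ induces a nonzero derivation of
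$R$ of degree $<n$. By \eqref{derR}, we may rescale $\pa$ so that this is the Euler derivation.
Then $(\Eu-\pa)/g$ is a derivation of $Z$ of degree $-d$ that sends $g$ to $d$. This contradicts
\eqref{HH1}, because $\K^1(A)_{-d}=0$.

Hence $\{g,-\}=0$. The biderivation then descends to a nonzero one on $R$, of negative degree.
This is impossible by \S\ref{center}.

Now let $n<d$. Choose $f\in F\cyc$ of degree $n$ that represents $z_1$, and put $\Phi=\Phi_0+f$.
If every element of $Z$ had a central lift to $\A$, then $\KS(f)\in\HH^2(A)$ would induce the zero
bracket on $Z$. Over the smooth Azumaya locus, \'etale descent and Morita invariance identify
$\HH^2(A)$ with bivector fields, by taking this bracket, and $\HH_1(A)$ with $1$-forms. The class
$\KS(f)$ corresponds under duality to $\BB(z_1)=dz_1$. This form is nonzero, so the bracket is
nonzero. \qed

\begin{rem}\label{infdim}
For $n<\infty$, the same identification shows that $\HH^2(B)$ is an $R$-module of generic rank
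one. In particular, it is infinite dimensional.
\end{rem}

\section{Degenerate potentials}\label{degenerate}
We prove the implication (c)$\Rightarrow$(a) of Theorem \ref{one}. Let $\Phi_0$ be a homogeneous
CY-potential that satisfies (c), and put $B=A/gA$. The algebra $A$ is Artin-Schelter regular of
dimension $3$, with Hilbert series $1/\Pi$ \cite[Theorem 3.3.2]{EG}. Such algebras are noetherian
domains \cite{ATV1,ATV2,St1,St2}. Hence $\hilb(B)=\beta$.

\subsection{Characters}
Call a homomorphism from a graded algebra to $\C$ a \emph{nontrivial character} if it is nonzero
on some homogeneous element of positive degree.

\begin{lem}\label{char}
No Veronese subalgebra $B^{(k)}$ has a nontrivial character.
\end{lem}

\begin{proof}
Since $B$ is noetherian, $B^{(k)}$ is finitely generated and $B$ is a finite module over it
\cite[Proposition 5.10]{AZ}. Let $\lambda$ be a character that is nonzero on a homogeneous element
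$y$ of positive degree. Then $V=B\otimes_{B^{(k)}}\C_\lambda$ is finite dimensional, and $y$ is not
nilpotent on $V$. So $\mathrm{tr}_V(y^j)\ne0$ for infinitely many $j$. This contradicts
$\dim\HH_0(B)<\infty$.
\end{proof}

\subsection{Specialization}
Let $\oo=\C[[\hbar]]$. Choose $\Phi_\hbar=\Phi_0+\hbar\Phi_1$, homogeneous of degree $d$, whose
coefficients are algebraically independent over $\mathbb Q$. Generic potentials are elliptic, so
$\Phi_\hbar$ is elliptic over the algebraic closure of $\C(\!(\hbar)\!)$. After a finite extension
of $\oo$, its data $(E,L,\sigma)$, including a point of $E$, are defined over the fraction field.
We continue to write $\hbar$ for a uniformizer.

Let $\mathcal A$ be the graded $\oo$-algebra defined by $\Phi_\hbar$. Its two fibers have the same
Hilbert series, so it is free over $\oo$. Scale the central element of the generic fiber to an
element $g_\hbar\in\mathcal A_d\smallsetminus\hbar\mathcal A_d$. By (c), it reduces to a nonzero
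multiple of $g$. Thus $\mathcal B=\mathcal A/(g_\hbar)$ has special fiber $B$ and generic fiber
$B(E,L,\sigma)\subset K[\tau;\sigma]$, where $K$ is the function field of $E$. The automorphism
$\sigma$ extends to the minimal regular model $\mathcal E$ of $E$.

\begin{lem}
The special fiber $E_0$ of $\mathcal E$ is smooth, and $\sigma$ induces on it a translation
$\sigma_0$ of infinite order.
\end{lem}

\begin{proof}
Otherwise, either all components of $E_0$ are rational, or $\sigma_0$ has finite order. In both
cases some power $\sigma^k$ preserves a component and a point of its normalization. These define a
valuation $\mathsf v$ of $K$ of rank two, with residue field $\C$ and with $\mathsf v(\hbar)>0$.
It is $\sigma^k$-invariant, since $\sigma^k$ preserves its valuation ring and fixes $\hbar$.

By Nakayama's lemma in each degree, $\mathcal B^{(k)}$ has finitely many homogeneous generators
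over $\oo$. Write their images as $f_i\tau^{kl_i}$, and put $\gamma=\min_i\mathsf v(f_i)/l_i$. The
elements $f\tau^{kl}$ with $\mathsf v(f)\ge l\gamma$ span a ring that contains these images. Those
with $\mathsf v(f)>l\gamma$ span an ideal that contains $\hbar$. The quotient is a graded domain
with components of dimension $\le1$, hence is a polynomial ring in one variable. A generator that
attains the minimum has nonzero image there. So $B^{(k)}$ has a nontrivial character, contrary to
Lemma \ref{char}.
\end{proof}

Extend $L$ to a line bundle $\mathcal L$ on $\mathcal E$. Then
$\mathcal B'=B(\mathcal E,\mathcal L,\sigma)$ is a lattice in $B(E,L,\sigma)$, with special fiber
$B'=B(E_0,L_0,\sigma_0)$. After extracting a root of $\hbar$ and rescaling by the grading, we may
assume that the images of $x_1,x_2,x_3$ lie in $\mathcal B'$, and that not all of them lie in
$\hbar\mathcal B'$. Reduction gives a graded homomorphism
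$$\theta:B\to B',$$
which is nonzero in some positive degree. Since $\hilb(B)=\hilb(B')$, the next proposition
completes the proof of Theorem \ref{one}.

\begin{prop}
The map $\theta$ is surjective.
\end{prop}

\begin{proof}
We first check that $B'$ is generated in degrees $\le a_2$. For line bundles of degree $\ge2$ on
an elliptic curve, multiplication of sections is surjective unless the bundles are isomorphic and
of degree $2$. This exception does not arise, as $\sigma_0$ has infinite order. So the claim holds
for $\delta\ge2$. For $\delta=1$, it remains to note that $B'_1B'_2$ and $B'_2B'_1$ are the
hyperplanes in $B'_3$ of sections that vanish at two distinct points. Hence they span $B'_3$.

For $k\le a_2$ we have $\dim F_k=\dim B'_k$. Suppose that $\theta$ is not surjective. Then
$F_k\to B'_k$ has a kernel for some $k\le a_2$. Since $B'$ is a domain, we may make a graded change
of variables so that $\theta$ kills a generator $x_j$ of degree $\le a_2$. The image $C\ne\C$ of
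$\theta$ is then a domain, generated by the other two generators. The sum of their degrees is
$d-a_j$.

The algebra $A/(x_j)$ is noetherian, so it is not free. Hence one of the relations
$\pa_i\Phi_0|_{x_j=0}$ is nonzero. These relations have degree $\le d-a_j$, with one exception:
type $E_8$, $j=2$, $i=1$. In that case $\Phi_0|_{x_2=0}$ is a linear combination of $x_3^2$,
$x_1^3x_3$ and $x_1^6$. So either the relation with $i=3$ is nonzero, or the exceptional relation
is a multiple of $x_1^5$. In the latter event it forces $\theta(x_1)=0$.

We conclude that either $C$ is generated by one element, or its two generators satisfy a nonzero
relation of degree at most the sum of their degrees. Such a relation either eliminates a generator
of the domain $C$, or defines an Artin-Schelter regular algebra of dimension $2$. The latter is a
domain of Gelfand-Kirillov dimension $2$. Thus $C$ is either such a regular algebra, or a graded
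domain of Gelfand-Kirillov dimension $1$.

In the first case $C$ has a nontrivial character, because its single relation has a nontrivial
zero in $\C^2$. In the second case $C$ embeds in a polynomial ring in one variable, and again has a
nontrivial character. This contradicts Lemma \ref{char}.
\end{proof}

\end{document}
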